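# Natural Colors and the Memory of Infinite Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The memory needed to win games with a Muller condition can be read off from its Zielonka tree. Canonical representations are now available for all ω-regular languages, starting with the natural colors of Ehlers and Schewe. One may therefore hope to read off the memory of every ω-regular objective in a similar way.

We show that this is impossible unless P = NP. Deciding whether the objective of a deterministic parity automaton needs at most k memory states is NP-complete, which answers a question of Casares and Ohlmann. It is NP-complete already for k = 4 and reachability objectives.

For prefix-independent objectives, we locate the border exactly. With the colors 1 and 2, the memory is the width of a canonical good-for-games co-Büchi automaton. With the colors 0 and 1, it is the size of such an automaton if strategies may toss coins to update their memory. Without coins, it is NP-hard to approximate within a factor of n^(1/2−ε).

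## 1 Introduction

How much memory does a player need to win an infinite game? The question has been studied at least since the work of Gurevich and Harrington [13]. It matters in reactive synthesis, where the objective is a specification, the strategy is a controller, and the memory is what the controller must store beyond the state of the system.

Two answers are well known. For a Muller condition, the memory is given by a recursion over the Zielonka tree [10]. For a safety objective, it is the width of the inclusion order on the nonempty suffix languages [9]. In both cases, it is a simple parameter of a canonical representation.

For general ω-regular languages, concise canonical representations have appeared only recently. Abu Radi and Kupferman [2] minimized good-for-games co-Büchi automata. Ehlers and Schewe [11] assigned a natural color to every word, and thereby turned every ω-regular language into a canonical chain of such automata. Casares, Löding, and Walukiewicz [6] then introduced canonical layered automata, which generalize Zielonka trees. All of these can be computed in polynomial time from a deterministic automaton.

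In parallel, Casares and Ohlmann showed that one can decide in polynomial time whether one memory state suffices [7], and in NP whether k states suffice [8]. They asked whether the latter problem is in P, and noted that this is open even for reachability objectives. A memory formula over one of the new canonical forms would be the natural route to a positive answer.

The known hardness results do not block this route. They concern automata, or memory that is updated from the letters alone. A strategy can also look at the game, and this can change the complexity. For Muller conditions given by Zielonka trees, the letter-based memory is NP-complete to compute [4], while the unrestricted memory takes polynomial time.

We settle the question with the following results.

1. For every fixed k ≥ 4, it is NP-complete to decide whether a reachability objective has memory at most k (Theorem 10).
2. For prefix-independent co-Büchi objectives, the memory is the width of the canonical automaton, and is computable in polynomial time (Theorem 2).
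3. For prefix-independent Büchi objectives, the memory with randomized updates is the size of the canonical automaton for the complement (Theorem 3).
4. For the same objectives, the ordinary memory is NP-complete to compute, and NP-hard to approximate within n^(1/2−ε) for automata with n states (Theorem 8).

By the second and fourth results, the problem for prefix-independent objectives becomes hard exactly when an even color may lie below an odd one. The third result identifies the cause: the canonical automaton tells a strategy which obligations exist, but not how to schedule them fairly.

The literature has several conventions for unlabeled edges. The hardness in the fourth result holds under all of them. So does hardness for a fixed number of memory states, for general Büchi objectives (Theorem 9).

## 2 Preliminaries

An *objective* is a language W ⊆ Σ^ω over a finite alphabet. It is *prefix-independent* if adding or removing a finite prefix never changes membership. We assume W ≠ ∅ and W ≠ Σ^ω.

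Objectives are given by deterministic parity automata with colors on transitions, and the alphabet is part of the input. A run accepts if the least color occurring infinitely often is even. *Büchi* automata use the colors 0 and 1, and *co-Büchi* automata use 1 and 2. We call transitions of even color *accepting*. A *reachability* automaton accepts the words that lead to a sink ⊤.

A *game* is a possibly infinite directed graph without dead ends whose vertices are divided between Eve and Adam. Edges are labeled by letters or by ε, and no infinite path consists of ε-edges only. Eve wins a play if its sequence of letters is in W.

A *strategy with k memory states* chooses Eve's moves from the current vertex and memory state. It updates the memory state from the old state and the *edge* taken. As in [8], the memory is left unchanged on ε-edges. The *memory* mem(W) is the least k such that, in every game, Eve has such a strategy that wins from all vertices from which she can win. The initial memory state may depend on the vertex.

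There are two other conventions: updates may be allowed on ε-edges, or only games without ε-edges may be considered. Neither increases the memory. A result thus holds *under all three conventions* if its upper bound is proved for our definition and its lower bound uses a game without ε-edges.

We use the following published results.

- Parity games on arbitrary graphs are positionally determined [12]. This includes Büchi, safety, and reachability games.
- Given a deterministic parity automaton for W and a number k, deciding mem(W) ≤ k is in NP [8]. We therefore prove only the hardness part of each completeness claim.
- For every fixed c ≥ 3, c-colorability of graphs is NP-complete. For every ε > 0, it is NP-hard to approximate the chromatic number of N-vertex graphs within N^(1−ε) [19].

## 3 Towards a Formula for the Memory

We first examine how far the canonical automata take us, starting with prefix-independent objectives.

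Consider a finite graph with partial deterministic transitions. While a word is read, we let a *token* be born on every state at every position. Each token follows the transitions and *dies* when it has none to follow. A token that never dies is *immortal*. The *safe language* Λ(s) is the set of finite words that a token on s survives.

**Lemma 1.** From a deterministic co-Büchi automaton for a prefix-independent language L, one can compute in polynomial time a disjoint union of strongly connected partial deterministic graphs, the *core* of L, such that:

- (a) a word is in L if, and only if, it has an immortal token;
- (b) distinct states have distinct safe languages;
- (c) every state t has a *central word*, that is, a nonempty loop at t that takes every token to t or kills it.

*Proof.* Keep the reachable accepting transitions that lie on cycles of accepting transitions, together with their states. By prefix-independence, (a) holds. Merge states with equal safe languages. This preserves (a), establishes (b), and leaves a disjoint union of strongly connected graphs.

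If one state of a component has a central word, then all do. Delete the components without central words. These can be found in polynomial time. Indeed, t has a central word if, and only if, for every state s some loop at t kills s or takes it to t, because such loops can be applied to the surviving tokens one after another.

To see that (a) is preserved, let x be readable from some state before the deletion. While x takes the set of all states to at least two states, extend x by a word that is readable from one of them but not from another. This ends with a single state, reached from some state s. Appending a path back to s gives a central word for s. Thus s is kept, and x is readable from s. Since the graph is finite, the same infinite words remain readable. ∎

The core is the accepting part of the canonical good-for-games automaton of [2]; see also [16], which introduces central words. It describes the words of natural color 2 for a prefix-independent co-Büchi objective. For a prefix-independent Büchi objective, the core of the complement describes the words of natural color 1. Our proofs use only Lemma 1.

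### 3.1 The colors 1 and 2

The *width* of the core is the largest size of a set of states that lie in one component and have pairwise incomparable safe languages.

**Theorem 2.** The memory of a prefix-independent co-Büchi objective is the width of its core. It can be computed in polynomial time.

*Proof.* Let k be the width. By Dilworth's theorem, each component can be partitioned into at most k chains under inclusion of safe languages. The width and the chains can be computed by bipartite matching.

*Upper bound.* Fix a game. For a set X of vertices, call a pair (v, s) with v ∉ X *safe* if Eve can keep a token on s alive from v, either forever or until the play takes an edge into X. That last edge may kill the token. This is a safety game on pairs, so she has a positional strategy that stays among the safe pairs.

Start with X = ∅. As long as there is a safe pair, choose the component S of one, and add to X all vertices that form a safe pair with a state of S. These vertices form a *stage*. Take unions at limit ordinals.

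When the process stops, Adam can kill any given token from any vertex outside X without entering X. He wins there by killing tokens in order of birth. The stages therefore cover Eve's winning region.

In a stage with component S, Eve's memory holds the index of a chain of S. At a vertex v, she *assumes* the least state s of that chain for which (v, s) is safe. If there is none, she assumes any state of S that forms a safe pair with v. She plays the safe move for (v, s). After a letter on an edge within the stage, she stores the index of the chain containing the successor of s.

The stage never increases, so it is eventually constant. After the first letter read within the final stage, the stored chain always contains a safe state. Consider the token on the successor state at that moment. By induction, the safe language of its state always includes that of the assumed state. This token is immortal, so Eve wins.

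*Lower bound.* Let s₁, …, s_k be incomparable states of one component. At a central vertex, Eve picks an index i by an ε-edge. Adam then picks an index j and returns to the central vertex along a word u(i, j) that

- leads from s_i to s_j,
- is not readable from s_j if i ≠ j, and
- ends with a central word for s_j.

Such words exist by incomparability and strong connectivity. Eve wins by always repeating Adam's last index.

With fewer than k memory states, there is an index j that she never picks. If Adam always picks j, then each round moves all surviving tokens to s_j, and the next round kills them. So Eve loses. ∎

### 3.2 The colors 0 and 1

For a Büchi objective, Eve must kill every token in the core of the complement. She can chase one token at a time, but she must choose fairly which one to chase next. Coins solve this problem.

A *strategy with coins* may update its memory at random, while its moves remain determined by the vertex and memory state. It must win with probability 1 against every strategy of Adam.

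**Theorem 3.** Let W be a prefix-independent Büchi objective, and let the core of its complement have m states. The memory needed by strategies with coins is exactly m. In particular, mem(W) ≥ m.

*Proof.* From a winning vertex, Eve can force the death of any given token while staying in her winning region. She can do so positionally in the product of the game with the core. She stores the state of the chased token, and picks a new state uniformly at random when that token dies.

Every chased token dies, so she picks infinitely often. A fixed token that is still alive is picked each time with probability 1/m. It therefore dies almost surely. There are countably many tokens, so Eve wins almost surely.

For the lower bound, let m ≥ 2. For distinct states s and t, choose a loop u(s, t) at t as follows. If Λ(t) ⊄ Λ(s), choose a loop that is not readable from s. Otherwise, choose a central word for t, which takes s to t.

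At a central vertex, Eve picks s. Adam picks t ≠ s and returns along u(s, t). Each round kills the token on s or moves it to a state with a strictly smaller safe language. Eve thus wins by always picking the state of an oldest living token.

With fewer than m memory states, there is a state t that she never picks. Adam then always picks t, and the token on t is immortal. ∎

**Corollary 4.** For prefix-independent Büchi objectives, mem(W) ≤ k can be decided in time f(k) · poly(n), where n is the input size and f is computable.

*Proof.* Reject if m > k. Otherwise, identify letters that act identically on the core, which does not change the memory. The remaining instance has size bounded in terms of k, and is decidable by [8]. ∎

Without coins, Eve can remember the set of old tokens that she still has to kill. She can save memory by remembering a superset, provided that Adam cannot exploit it. We now arrange that the usable supersets are the independent sets of a graph.

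## 4 The Hardness of Computing the Memory

We start with a family of Büchi objectives. We bound their memory from above by an automaton, and from below by a finite game without ε-edges. We treat reachability objectives at the end of the section.

### 4.1 From graphs to objectives

Let Γ = (V, E) be a graph, let H ≥ 3, and let 𝒫 be a nonempty, linearly ordered family of nonempty subsets of V, called *places*. The *slots* of a place p are the vertices in p and H *hubs*, numbered modulo H. Two distinct slots *clash* unless they are non-adjacent vertices.

Each letter has a *source* place p, a *target* place p′, and a partial injection from the slots of p to those of p′. The alphabet consists of all letters of the following two kinds.

- A *transfer* is the identity on p ∩ p′ and maps every hub h to h + d, for some fixed d. It is undefined on the other vertices.
- An *emission* is defined on exactly two slots, which clash. It maps them onto a hub and a vertex. If exactly one of the two slots is a hub, that slot is mapped to the hub.

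Tokens are born on slots and follow these maps.

For a place p, we define a language W_p. The first letter is *expected* to have source p, and each later letter is expected to start at the target of its predecessor. If all expectations are met, the word is in W_p if, and only if, it has no immortal token. Otherwise, the first mismatch decides: the word is in W_p if, and only if, the source of that letter is smaller than expected.

The objective is W = W_{p₀}, where p₀ is the least place. If there is only one place, no mismatch can occur, and W is prefix-independent.

### 4.2 From colorings to strategies

**Lemma 5.** Let γ be a proper coloring of Γ with c colors, and let all places have at most s vertices. Put k = Hc + s + 1. One can construct in polynomial time a deterministic Büchi automaton with two sinks and at most k further states per place, in which every state belonging to p recognizes W_p.

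*Proof.* Mismatches lead to the appropriate sink. The states belonging to p are:

- a pair (h, j) for every hub h and color j;
- a state v for every vertex v ∈ p;
- an *idle* state.

In the first two cases, the automaton *chases* the token on h or on v, respectively.

Transfers are never accepting. They take (h, j) to (h + d, j). They take v to v if its token survives, and to the idle state otherwise. They leave the idle state idle.

Consider an emission with image {h′, v′}. To *follow* one of its two source slots means to move to (h′, γ(v′)) if that slot is mapped to h′, and to v′ otherwise.

- If the chased token survives, follow its slot. This transition is not accepting.
- Otherwise, or if the state is idle, the transition is accepting. If the state is (h, j) and one source slot is a vertex of color j, follow that slot; it is unique because γ is proper. In all remaining cases, move to (h′, γ(v′)).

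Consider a word without mismatches, and suppose that the run has only finitely many accepting transitions. If there are finitely many emissions, then some token on a hub is immortal. If there are infinitely many, then the run is eventually never idle, and one token is chased forever. In both cases, the word has an immortal token.

Conversely, let τ be immortal. If τ is ever chased, it remains so, and no further transition is accepting. Suppose that it is never chased. After each emission following its birth, τ and the chased token occupy the two image slots. Hence one of two situations holds.

- (I) The state is (h, j), and τ is on a vertex of color j.
- (II) The state is a vertex, and τ is on a hub.

Transfers preserve (I). At the next emission, the slot of τ is a source slot. The other source slot must be h, since otherwise the automaton would follow τ. This emission is not accepting and preserves (I). So no accepting transition occurs once (I) holds.

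In situation (II), the state at the next emission is a vertex or idle. If this emission is accepting, it leads to (I). Thus the run has only finitely many accepting transitions. ∎

A strategy does not have to remember the place.

**Lemma 6.** Under the assumptions of Lemma 5, mem(W) ≤ Hc + s + 1.

*Proof.* Number the states of each place by 1, …, k, duplicating states if necessary. Fix a game, and take a positional winning strategy on Eve's winning region in its product with the automaton.

For a vertex x, let p(x) be the least place p for which Eve can win W_p from x, if there is one. With memory state i, she moves as the positional strategy does in state i of place p(x). On a letter with source p(x), she updates i as the automaton does. All other choices are arbitrary.

Start at a vertex that is winning for W. Until a mismatch occurs, p(x) is defined and is at most the expected place. It does not increase along ε-edges. The next letter has source at most p(x), since otherwise the positional strategy would enter the rejecting sink.

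If p(x) is ever strictly smaller than the expected place, the next letter is therefore a mismatch that wins for Eve. Otherwise, the play follows the positional strategy in the product, and is again winning. ∎

### 4.3 From strategies to colorings

A strategy need not store sets of slots. The next lemma extracts such sets from its behavior.

**Lemma 7.** Suppose that W has memory at most k under any of the three conventions. Then every place p has a downward closed family 𝒟(p) of sets of slots such that:

1. 𝒟(p) contains {h, v} for every hub h and every v ∈ p;
2. a transfer from p to p′ maps members of 𝒟(p) to members of 𝒟(p′);
3. 𝒟(p) has at most k maximal members;
4. a member that contains a hub and a vertex consists of one hub and an independent set.

*Proof.* Let D exceed the number of pairs formed by a place and a set of its slots. We define a game that starts at (p₀, D).

- At a vertex (p, t) with t > 0, Adam picks any transfer from p to some place p′, and moves to (p′, t − 1).
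- At (p, 0), Eve picks a slot of p. Her edge is labeled by the identity transfer and leads to a vertex that records p and this slot.
- From there, Adam picks an emission from p to some place p′ that is undefined on the chosen slot, and moves to (p′, D).

Adam always has such an emission because H ≥ 3. The game is finite, has no ε-edges, and produces no mismatches. Eve wins by always picking the slot of an oldest living token.

Fix a winning strategy with k memory states. A *node* is a pair of a vertex and a memory state that is reachable under this strategy. For a node ν and a slot a, let r(ν, a) be the largest number of emissions that a token on a can survive in a play from ν. This number is finite. Otherwise, some cycle of nodes and slots would give a play with an immortal token.

Consider all nodes ν at Eve's vertices, and all clashing pairs {a, b} that avoid the slot she picks at ν. Let ρ be the least value of max(r(ν, a), r(ν, b)) among them. For every node ν, put

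Low(ν) = { a : r(ν, a) < ρ }.

We observe three facts.

- (i) For every place p, hub h, and v ∈ p, some node at (p, D) has h and v in its set Low. To obtain it, take a node and a pair that attain ρ, and let Adam emit this pair onto {h, v}.
- (ii) If a transfer leads from ν to ν′, it maps Low(ν) into Low(ν′). This holds because r cannot increase along a transfer.
- (iii) At a node ν where Eve picks a slot, removing that slot from Low(ν) leaves no clashing pair. This is the minimality of ρ.

Suppose that a set in (iii) contains a hub h and a vertex v. These clash, so Eve picks one of them. If she picks v, the set is exactly {h, v}, because h clashes with every other slot. If she picks h, the remainder contains v and has no clashing pair, so it is an independent set of vertices. In both cases, the set has the form required in property 4.

Let 𝒟_t(p) be the downward closure of the sets Low(ν) for nodes at (p, t). It has at most k maximal members. Applying (ii) to identity transfers gives

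𝒟_D(p) ⊆ 𝒟_{D−1}(p) ⊆ … ⊆ 𝒟₀(p).

Hence all these families have properties 1, 3, and 4. By the choice of D, there is a t ≥ 1 with 𝒟_t(p) = 𝒟_{t−1}(p) for all places simultaneously. By (ii), these families also have property 2. ∎

### 4.4 The complexity for Büchi objectives

Lemma 5 can always be applied with a separate color for each vertex. This gives a polynomial-time construction of a Büchi automaton for W, which is the output of the next two reductions.

**Theorem 8.** Deciding mem(W) ≤ k is NP-complete for prefix-independent objectives given by deterministic Büchi automata. For every ε > 0, it is NP-hard to approximate mem(W) within n^(1/2−ε), where n is the number of states. Both hardness claims hold under all three conventions.

*Proof.* Let Γ have N ≥ 3 vertices and chromatic number χ. Use V as the only place.

Take the family from Lemma 7 and fix a hub h. The maximal members that contain h and a vertex cover V by independent sets, so there are at least χ of them. Different hubs give different members. Together with Lemma 6, this yields

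Hχ ≤ mem(W) ≤ Hχ + N + 1.

For H = N + 2, the graph is 3-colorable if, and only if, mem(W) < 4H.

For H = N, we have Nχ ≤ mem(W) ≤ 3Nχ, and the input automaton has at most 3N² states. Approximating the memory within n^(1/2−ε) would therefore approximate χ within O(N^(1−2ε)), which is NP-hard by [19]. ∎

Corollary 4 shows that k has to grow in this reduction, unless P = NP. With several places, it can be fixed.

**Theorem 9.** For every fixed k ≥ 36, deciding mem(W) ≤ k is NP-complete for objectives given by deterministic Büchi automata. The hardness holds under all three conventions.

*Proof.* We reduce from 3-colorability of graphs without isolated vertices. Add a disjoint triangle {r, g, b}. For each original edge {u, v}, create the place {r, g, b, u, v}. Put H = ⌊k/4⌋ + 1, so that 3H + 6 ≤ k < 4H.

If the graph is 3-colorable, Lemma 6 gives mem(W) ≤ 3H + 6 ≤ k.

Conversely, suppose that mem(W) ≤ k, and take the families from Lemma 7. At each place, consider the maximal members that contain a hub and a vertex. Each contains exactly one hub. Transfers from a place to itself rotate the hubs, so every hub lies in equally many of these members. Since k < 4H, hub 0 lies in at most three.

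The vertices r, g, and b each occur together with hub 0, and no two of them do so in the same member. Thus there are exactly three such members, one for each of r, g, and b.

For each original vertex v, choose a place containing it. There is a name f(v) ∈ {r, g, b} such that {0, f(v), v} belongs to the family of this place. By property 2, it belongs to the family of every place containing v.

If adjacent vertices u and v had the same name, then at the place of their edge, both would lie in the unique maximal member containing hub 0 and that name. This contradicts property 4. So f is a proper 3-coloring. ∎

### 4.5 Four memory states for reachability

Our last reduction relies on the convention that ε-edges leave the memory unchanged. Eve must then treat two situations alike if they share a memory state and the game merges them through ε-edges.

**Theorem 10.** For every fixed k ≥ 4, deciding mem(W) ≤ k is NP-complete for objectives given by deterministic reachability automata.

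*Proof.* Put c = k − 1. We reduce from c-colorability of a graph (V, E).

*The automaton.* Besides the sinks ⊤ and ⊥, its states are arranged in the following *levels*, listed from top to bottom:

1. the level {z};
2. the level {T₁, …, T_c};
3. for each v ∈ V, a level {v₁⁺, …, v_c⁺};
4. for each edge e = {u, v}, a level {e_u, e_v};
5. for each v ∈ V, a level {v₁⁻, …, v_c⁻};
6. the level {B₁, …, B_c};
7. the level {ι}, where ι is the initial state.

Levels listed in the same item are ordered arbitrarily. Write s < t if the level of s is lower than that of t. Distinct states of one level are incomparable. Call all states in these levels other than ι *ordinary*.

We define three kinds of *arcs*:

- *up-arcs* (B_i, T_j) for i > j;
- *down-arcs* (v_i⁺, v_i⁻) for all v and i, as well as (v₁⁺, e_v) and (e_v, v₁⁻) for each endpoint v of an edge e;
- *escape arcs* (s, z) for each ordinary s ≠ z.

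The arcs form an acyclic graph. There are also three kinds of letters.

- The letter of an arc (s, t) takes s to t, and every state above s to z.
- The *test* for an ordinary state s takes every state t ≥ s to ⊤.
- The *start letter* for an ordinary state s takes ι to s, and every ordinary state to ⊤.

All remaining transitions from these states lead to ⊥. Every letter is monotone, with ⊥ as the least and ⊤ as the greatest state. Let W be the language of this automaton.

*A coloring gives a strategy.* Given a proper c-coloring, assign the *value* i to T_i and B_i. Assign the color of v to v₁⁺, v₁⁻, and all states e_v. Extend this so that v_i⁺ and v_i⁻ have equal values and each of their levels uses all of 1, …, c. Give z the value 0 and ι the value 1.

States of equal value form a chain. Down-arcs preserve the value. Up-arcs, and moves to z from other ordinary states, decrease it.

Fix a game and a positional winning strategy in its product with the automaton. Eve stores a value, initially 1. At each vertex, she *assumes* the least state of this value from which she can win there, and plays the corresponding move. After a letter, she stores the value of the assumed state's successor. By monotonicity, the assumed state is never above the actual state, until the latter reaches ⊤.

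Suppose that the actual state never reaches ⊤. After the first letter, Eve cannot assume ι. If she did, the next letter would have to be a start letter, which would take the actual state to ⊤. From then on, the stored value never increases, so it is eventually constant.

If this constant is positive, every further letter follows a down-arc and lowers the level of the assumed state. Passing to the least winning state never raises that level, so this is impossible. If the constant is 0, the play follows the winning strategy from z and reaches ⊤, a contradiction. Hence mem(W) ≤ k.

*A strategy gives a coloring.* Consider the following game.

- Adam begins with the start letter of an ordinary state s, and moves to a vertex named s.
- From s, he picks any ordinary state s′, possibly s itself, and takes an ε-edge to a vertex named {s, s′}.
- Eve picks t ∈ {s, s′} and takes an ε-edge to a vertex t°.
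- From t°, Adam either plays the test for t and enters a sink, or plays the letter of an arc (t, t′) and moves to t′.

Eve wins by always picking the actual state, because the arcs are acyclic. Fix a winning strategy with k memory states.

Call a pair (s, m) *honest* if some play under this strategy reaches the vertex s with memory m while the automaton is in state s. Every ordinary state occurs in an honest pair. If (s, m) and (t, m) are honest, Eve makes the same choice at {s, t} after both plays. Adam may test this choice, so s and t are comparable and she picks the lower one.

For honest pairs, write (s, m) ⇒ (t′, m′) if there is an honest pair (t, m) with t ≤ s and an arc (t, t′) whose edge from t° updates m to m′. Such a successor exists for every such t and arc. Adam can realize each of these steps through the vertex {s, t}. Arc letters never lead to ⊤, so **the relation ⇒ has no cycle**.

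If (z, m) and (s, m) are honest and s ≠ z, the escape arc gives (z, m) ⇒ (z, m′) for some m′. By acyclicity, some memory state is therefore used by honest pairs for z only. At most c memory states remain for the other ordinary states. In a level with c states, each state thus has exactly one memory state, and all c are used.

Rename these memory states so that B_i has memory state i. The state T_j cannot have a memory state i > j, since the up-arc (B_i, T_j) would give (T_j, i) ⇒ (T_j, i). By induction on j, the state T_j has memory state j.

Now let (s, m) be honest, and let the edge of a down-arc (s, t) update m to m′. We claim that m′ ≤ m. Otherwise, (B_{m′}, T_m) is an up-arc, and we obtain the cycle

(T_m, m) ⇒ (t, m′) ⇒ (T_m, m).

In particular, the memory state of v_i⁻ is at most that of v_i⁺. Both levels use each of 1, …, c once, so these memory states are equal. Let f(v) be the common memory state of v₁⁺ and v₁⁻.

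The two down-arcs through e_v lead from f(v) back to f(v) without increasing the memory state. Hence (e_v, f(v)) is honest. For an edge e = {u, v}, the states e_u and e_v are incomparable, so f(u) ≠ f(v). Thus f is a proper c-coloring. ∎

## 5 Related Work

The closest work is that of Casares and Ohlmann [8]. They characterize objectives of bounded memory by automata whose states are arranged in chains and connected by ε-transitions. This gives the NP upper bound used here, and it suggested the pair vertices in the proof of Theorem 10. To our knowledge, no hardness result for this notion of memory was known.

Theorem 2 combines the chain argument that Colcombet, Fijalkow, and Horn [9] use for safety objectives with the usual decomposition of co-Büchi games. Its case of width one is covered by the characterization of positionality in [7]. The automaton of Lemma 5 is a compressed form of the breakpoint construction [17].

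Horn [15] determines the memory of randomized strategies for Muller conditions. His strategies may also randomize their moves, so his measure differs from ours. The random choice of a token in Theorem 3 is the idea used to resolve automata by coin tosses in [14, 6].

Memory that is updated from letters alone is called *chromatic*. Computing it is NP-complete for Muller conditions [4] and for regular safety and reachability objectives [3], and graph coloring has been used for such lower bounds before [4]. Minimizing deterministic Büchi automata is NP-complete as well [18, 1]. Unrestricted memory for Muller conditions instead corresponds to good-for-games Rabin automata, which can be minimized efficiently from the Zielonka tree [5]. Lemma 7 supplies the step that the earlier hardness proofs do not need: it obtains a coloring from a strategy whose updates may depend on the game.

## 6 Conclusion

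We asked whether the canonical representations of ω-regular languages reveal the memory of winning strategies, as Zielonka trees do for Muller conditions.

For prefix-independent objectives, the answer depends on the colors. If they are 1 and 2, Eve has to keep one token alive, and the width of the canonical automaton gives the memory. If they are 0 and 1, she has to kill all tokens. The canonical automaton then gives the memory for strategies with coins, but a fair deterministic schedule can require a graph coloring.

For general objectives, the problem is NP-complete already for reachability and four memory states. Unless P = NP, no representation that is computable in polynomial time from a deterministic parity automaton can have a memory formula that can be evaluated in polynomial time. This includes chains of co-Büchi automata and layered automata.

Two questions remain open. One memory state is tractable [7] and four are not, which leaves the cases of two and three. Also, Theorem 10 does not determine the complexity for reachability objectives when updates on ε-edges are allowed.
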